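\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\phi}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Lb}{\underline L}
\newcommand{\ang}{\slashed\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{The threshold for global existence and pointwise decay under the generalized null condition}
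\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear wave equations with a generalized null condition on nonstationary, asymptotically flat backgrounds with local energy decay. Looi and Tohaneanu proved global existence for data that are small after fourteen vector fields, including scaling. We take data that are small in an unweighted energy norm with two translations or rotations, and we identify the obstruction that remains. It is a Riccati equation along incoming light rays, measured by an explicit functional $\cR$ of the data. Suppose that the incoming derivative of $r\p$ is initially $O(1/\log r)$, and that the angular long-range coefficient gains decay under one derivative. If $\cR<1$, the solution is global and stays small. If $\cR>1$, it blows up or becomes exponentially large, and blow-up does occur. Below the threshold, data of size $r^{-1-p}$ with $0<p\le1$ give the sharp decay rate $\langle t+r\rangle^{-1}\langle t-r\rangle^{-p}$, with no smallness of any weighted norm.
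\end{abstract}
\maketitle

\section{Introduction}
This paper concerns semilinear wave equations with a generalized null condition on time-dependent backgrounds. We have two aims. The first is to determine how much decay of the data is needed for global existence. The second is to prove sharp pointwise bounds for the resulting solutions when the data decay polynomially.

Section 2 sets up the notation and states the theorems. Section 3 contains linear and bilinear estimates, and Section 4 analyzes the equation along incoming rays. Global existence is proved in Section 5 and pointwise decay in Section 6. Section 7 gives the blow-up examples.

\subsection{Statement of the result}
On $[0,\infty)\times\R^3$ we consider
\begin{equation}\label{problem}
P\p=Q^{\alpha\beta}(t,x)\pa_\alpha\p\,\pa_\beta\p,\qquad(\p,\pa_t\p)|_{t=0}=(\p_0,\p_1),
\end{equation}
where
\[
P=\pa_\alpha g^{\alpha\beta}(t,x)\pa_\beta+g^\om(t,r)\Delta_\om+B^\alpha(t,x)\pa_\alpha+V(t,x)
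\]
is an asymptotically flat perturbation of $\Box=-\pa_t^2+\Delta$ that satisfies a local energy estimate. Let $L=\pa_t+\pa_r$ and $\Lb=\pa_t-\pa_r$. The generalized null condition says that the nonlinearity contains no term $(\Lb\p)^2$.

Looi and Tohaneanu \cite{LT} proved two results for this problem. First, the solution is global if the energy of the data is small after up to $14$ translations, rotations and scalings. Second, if the data also decay like $(r^{-2},r^{-3})$, then $|\p|\ls\langle t+r\rangle^{-1}\langle t-r\rangle^{-1}$.

Unlike the classical null condition, the generalized one allows a term $q(L\p)^2$. This term is harmless for outgoing waves, but it is resonant for incoming ones. To leading order, $w=L(r\p)$ solves
\begin{equation}\label{ric}
\Lb w=-q\,w^2/r .
\end{equation}
For $q=-1$, a solution of \eqref{ric} that starts at a large radius $r$ reaches the unit ball roughly when $w\log r<1$. Smallness in an unweighted norm does not ensure this.

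Theorem \ref{main} shows that \eqref{ric} is the only obstruction, with its exact constant. It improves the theorem of \cite{LT} in the following ways.
\begin{itemize}
\item Fourteen vector fields are replaced by two, which is the smallest possible integer. The existence result uses the scaling field neither on the data nor on the coefficients.
\item The decay required of the data is reduced to a logarithmic condition on the single quantity $L(r\p)$, and its threshold is determined. If $q=0$, there is no such condition.
\item Sharp pointwise decay holds for data of size $r^{-1-p}$, for all $0<p\le1$, and the weighted norms of the data may be large.
\end{itemize}
Remark \ref{limits} lists what is not proved.

The existence proof uses no decay in time. Every part of the nonlinearity except $q(L\p)^2$ gains a power of $r$, either by an angular derivative or by transversality. For the remaining part we justify \eqref{ric} pointwise. Near the threshold this part is not a perturbation in the dual local energy space. We control it with an integrating factor adapted to \eqref{ric}, and remove it by solving an auxiliary problem near infinity.

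\subsection{History}
John \cite{J2} showed that quadratic nonlinearities can cause blow-up from small data. Christodoulou \cite{Ch} and Klainerman \cite{K} proved global existence under the null condition. Riccati equations along \emph{outgoing} rays govern the lifespan when that condition fails \cite{Ho}.

For variable coefficients, global existence was proved by Yang \cite{Y}, Wang and Yu \cite{WY}, Looi and Tohaneanu \cite{LT}, Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}, and Hintz \cite{Hi}, among others. These results use polynomially weighted data. Luk and Oh \cite{LO} found the late-time tails when the coefficients have expansions at null infinity.

On Minkowski space, Hidano and Yokoyama \cite{HY} lowered the regularity and the weights. Facci, McEntarffer and Metcalfe \cite{FMM} and Facci and Metcalfe \cite{FM} commute only with translations and rotations, and allow an arbitrarily small power weight. The closest result to our existence theorem is that of Zhang and Zhou \cite{ZZ}. They treat quasilinear equations on Minkowski space with constant classical null forms, for unweighted data with angular regularity. Classical null forms are null in the incoming direction too, so \eqref{ric} does not arise there. We know of no earlier threshold of the kind proved here.

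Several tools are borrowed. Pairing local energy with decay in $r$ goes back to Keel, Smith and Sogge \cite{KSS}. Lemma \ref{ghost} uses Alinhac's ghost weight \cite{Al}, and Lemma \ref{incoming} is a bounded variant of the Dafermos--Rodnianski multiplier \cite{DR}. The iteration in Section 6 follows the scheme of \cite{MTT,LT}. The plane wave examples follow Lindblad \cite{Li}.

\section{Notation and statement of the main theorem}
\subsection{Notation}
We write $x=r\om$, $u=t-r$, $v=t+r$, $\jr=(1+r^2)^{1/2}$ and $\ang_i=\pa_i-\om_i\pa_r$. Let $\Omega$ denote the rotations, let $S=t\pa_t+r\pa_r$, and put
\[
\Gamma=\{\pa,\Omega\},\qquad Z=\{\pa,\Omega,S\},\qquad f_J=\Gamma^Jf,\qquad f_{\le m}=(f_J)_{|J|\le m}.
\]
In contrast to \cite{LT}, subscripts never include $S$. On initial data only the spatial fields act, with $S=r\pa_r$.

The class $S^\Gamma(F)$ consists of the smooth $a$ with $|\Gamma^Ja|\ls_JF$ for all $J$, and $S^Z(F)$ is defined likewise. We abbreviate $|Df|=|\pa f|+\jr^{-1}|f|$. The norm $L^p_\om$ is taken over $\om\in\mathbb S^2$ at fixed $(t,r)$, and $\iint$ means $\int_0^T\!\int dx\,dt$. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

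We assume that $P$ is uniformly hyperbolic and that the slices of constant $t$ are uniformly spacelike. Let $h^{\alpha\beta}$ be the difference between $g^{\alpha\beta}$ and the Minkowski metric. For some $\sigma>0$ we assume
\begin{equation}\label{coeff}
h^{\alpha\beta},B^\alpha\in S^\Gamma(\jr^{-1-\sigma}),\qquad V,g^\om\in S^\Gamma(\jr^{-2-\sigma}),\qquad g^\om\text{ radial}.
\end{equation}
We may take $\sigma\le1/6$, and we set $\delta=\sigma/12$. Since $[\Box,\Gamma]=0$ and $|\Gamma f|\ls\jr|\pa f|$,
\begin{equation}\label{comm}
|(P-\Box)f|\ls\jr^{-1-\sigma}|Df_{\le1}|,\qquad|[P,\Gamma^J]f|\ls\jr^{-1-\sigma}|Df_{\le|J|}|.
\end{equation}

We call $Q(f,g)=Q^{\alpha\beta}\pa_\alpha f\pa_\beta g$ a \emph{generalized null form} if $Q^{\alpha\beta}=Q^{\beta\alpha}\in S^\Gamma(1)$ and $Q^{\alpha\beta}\xi_\alpha\xi_\beta=0$ for $\xi=(1,-\om)$ and $r\ge2$. We write $Q$ for $Q(\p,\p)$. For $r\ge2$,
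\begin{equation}\label{frame}
Q=q(L\p)^2+Q',\qquad q=\tfrac14Q^{\alpha\beta}\eta_\alpha\eta_\beta,\quad\eta=(1,\om),
\end{equation}
where $Q'$ is a combination of $L\p\,\Lb\p$ and $\ang\p\,\pa\p$ with coefficients in $S^\Gamma(1)$.

\subsection{Local energy norms}
Let $A_1=\{r<2\}$ and $A_R=\{R\le r<2R\}$ for $R=2,4,8,\dots$. On a time interval $[0,T]$ we write $\|f\|_R=\|f\|_{L^2([0,T]\times A_R)}$ and define
\begin{gather*}
\|f\|_{LE}=\sup_RR^{-1/2}\|f\|_R,\qquad\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_R,\\
\|f\|_X=\|Df\|_{L^\infty L^2}+\|Df\|_{LE},\qquad\|f\|_Y=\|f\|_X+\sup_RR^{1/2}\|Pf\|_R.
\end{gather*}

\begin{definition}
We say that $P$ satisfies $(\mathrm{LED}_m)$ if, uniformly in $T$,
\[
\|f_{\le m}\|_X\ls\|\pa f_{\le m}(0)\|_{L^2}+\|(Pf)_{\le m}\|_{LE^*}
\]
for all smooth $f$ with compact spatial support.
\end{definition}

By cutting off at a large radius, the estimate extends to smooth $f$ with $\|f_{\le m}\|_X<\infty$. The hypothesis in \cite{LT} is the analogous estimate for all $m$, with $Z$ in place of $\Gamma$. It includes $(\mathrm{LED}_0)$. For sufficient conditions for such estimates, see \cite{MST}.

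\begin{lemma}\label{upgrade}
Suppose that $(\mathrm{LED}_0)$ holds and that \eqref{coeff} holds with $S^Z$ in place of $S^\Gamma$. Suppose also that $\pa_t$ is uniformly timelike for large $t$, that is, the spatial part of $P$ is uniformly elliptic there. Then $(\mathrm{LED}_m)$ holds for all $m$.
\end{lemma}
\begin{proof}
We argue by induction on $m$. Let $N_m$ and $I_m$ be the two sides of $(\mathrm{LED}_m)$. On any fixed interval $[0,T_*]$, the energy estimate and Gronwall's inequality bound $\|f_{\le m}\|_X$ by $C(T_*)I_m$.

Apply $(\mathrm{LED}_0)$ to $f_{\le m}$. By \eqref{comm}, the commutators in $r\ge R$ can be absorbed if $R$ is large. In $r\le R$ and at large times, interior elliptic regularity controls the purely spatial derivatives in terms of $Pf$, derivatives of $\pa_tf$, and lower order terms. Using $(\mathrm{LED}_{m-1})$ for $f$ and for $\pa_tf$, we get
\[
N_m\ls I_m+N_{m-1}+\|(\pa_tf)_{\le m-1}\|_X\ls I_m+\|([P,\pa_t]f)_{\le m-1}\|_{LE^*}.
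\]
Since $t\pa_t=S-r\pa_r$, the coefficients of $[P,\pa_t]$ and their derivatives tend to zero as $t\to\infty$, locally uniformly in $x$. They also obey \eqref{coeff}. Hence the last term is at most $C(T_*)I_m+o(1)N_m$ as $T_*\to\infty$.
\end{proof}

\subsection{Statement of the main theorem}
We take $\p_0\in L^6$ and measure the data by
\[
\eps=\|\pa_x(\p_0)_{\le2}\|_{L^2}+\|(\p_1)_{\le2}\|_{L^2}.
\]
For $\eps\le1$, Hardy's inequality and the equation give $\|D\p_{\le2}(0)\|_{L^2}\ls\eps$. The incoming part of the data is
\[
w_0=L(r\p)|_{t=0}=r\p_1+\pa_r(r\p_0).
\]
By Sobolev embedding, $w_0$ is continuous and $O(\eps)$ for $r\ge2$. For $2\le\rho\le v$ let
\[
a(v,\om,\rho)=\int_\rho^vq(v-s,s\om)\,\frac{ds}s,\qquad\cR=\sup_{2\le\rho\le v,\ \om}\bigl(-w_0(v\om)\,a(v,\om,\rho)\bigr).
\]
The solution of \eqref{ric} on the ray from $(0,v\om)$ is $w_0/(1+w_0a)$. So $\cR<1$ says that the denominator is uniformly positive. We also use the cruder quantity
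\[
\cD=\sum_{R\ge2}q_R\sup_{|x|\ge R}|w_0(x)|,\qquad q_R=\sup_{[0,\infty)\times A_R}|q_{\le2}|,
\]
which satisfies $\cR\le\cD$.

\begin{theorem}[Main theorem]\label{main}
Let $P$ satisfy \eqref{coeff} and $(\mathrm{LED}_2)$, and let $Q$ be a generalized null form.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is $\eps_0>0$ such that, if $\eps+\cD\le\eps_0$, then \eqref{problem} has a unique global solution with
\begin{equation}\label{bound}
\|\p_{\le2}\|_{X[0,\infty)}+\|\jr\pa\p\|_{L^\infty}\ls\eps.
\end{equation}
\item Assume also that $|\pa g^\om|\ls\jr^{-3-\sigma}$. For every $\theta<1$ and $M<\infty$ there is $\eps_0>0$ such that the same conclusion holds, with a constant depending on $\theta$ and $M$, whenever
\[
\eps\le\eps_0,\qquad\sup_{r\ge2}|w_0|\log r\le M,\qquad\cR\le\theta.
\]
\item For every $\theta>1$ there are $c,\eps_0>0$ with the following property. If the data are smooth, $\eps\le\eps_0$ and $\cR\ge\theta$, then either the solution is not global or $\|\p_{\le2}\|_{X[0,\infty)}\ge e^{c/\eps}$.
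\item Assume that $(\mathrm{LED}_m)$ holds for all $m$, that \eqref{coeff} holds with $S^Z$ in place of $S^\Gamma$, and that $\pa B\in S^Z(\jr^{-2-\sigma})$ and $Q^{\alpha\beta}\in S^Z(1)$. Let $0<p\le1$ and $m\in\mathbb N$. There is an integer $n$ such that any solution from (i) or (ii) whose data satisfy
\begin{equation}\label{wdata}
\sup_x\jr^{1+p}\bigl(|Z^J\p_0|+\jr|Z^J\p_1|\bigr)<\infty,\qquad|J|\le n,
\end{equation}
obeys
\[
|Z^J\p|\ls\jv^{-1}\ju^{-p},\qquad|\pa Z^J\p|\ls\jr^{-1}\ju^{-1-p},\qquad|J|\le m.
\]
Here the constants depend on the solution.
\end{enumerate}
\end{theorem}

The next theorem shows that true blow-up occurs above the threshold, and that the norm $\eps$ cannot be weakened in the obvious ways. Its nonlinearities satisfy the hypotheses of \cite{LT}.

\begin{theorem}\label{examples}
Let $P=\Box$. In each of the following cases there are data $\p_0=0$, $\p_1\in C_c^\infty$ whose solutions blow up in finite time.
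\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $Q=-\chi(r)(L\p)^2$, while $\cR$ and $\sup|w_0|\log r$ are arbitrarily close to any given $\theta>1$, and $\|\log^\kappa(2+r)\,(\p_1)_{\le k}\|_{L^2}$ is arbitrarily small for any given $\kappa<1$ and $k$.
\item $Q$ is a fixed form with $q=0$, and $\|(\p_1)_{\le1}\|_{L^2}$ is arbitrarily small.
\item $Q$ is the same form as in (b), and $\|\p_1\|_{H^k}$ is arbitrarily small for any given $k$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{LT}]
The smallness condition of \cite{LT} gives $|w_0|\ls\eps_0r^{-1/2}$, so $\cD$ is small. The weighted condition there gives \eqref{wdata} with $p=1$. By Lemma \ref{upgrade}, parts (i) and (iv) therefore contain the existence and decay statements of \cite{LT} whenever $\pa_t$ is uniformly timelike for large $t$. The extra condition in (ii) is automatic if $g^\om\in S^Z(\jr^{-2-\sigma})$ does not depend on $t$.
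\end{remark}

\begin{remark}[Sharpness]
By (ii), it suffices that the data be small in the norm $\eps$ with the added weight $\log(2+r)$. By Theorem \ref{examples}(a), no lower power of the logarithm suffices. The rate in (iv) is attained inside the light cone by the free wave with data $(0,\jr^{-2-p})$.
\end{remark}

\begin{remark}[Limitations]\label{limits}
For general $P$ and $Q$, part (iii) gives blow-up or norm inflation, and we do not decide between them. We do not treat $\cR=1$. When $|w_0|\log r$ is unbounded, or the extra condition on $g^\om$ fails, our only existence result is (i).
\end{remark}

\section{Bounds from local energy}
In this section the functions are smooth on $[0,T]\times\R^3$, and the constants do not depend on $T$. The hypothesis $(\mathrm{LED}_m)$ is not used.

Integration in $r$ and the trace theorem on $[r,r+1]\times\mathbb S^2$ give, for $r\ge1$,
\begin{equation}\label{trace}
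\|f\|_{L^2_\om}\ls r^{-1/2}\|Df\|_{L^2(\R^3)},\qquad\|f\|_{L^4_\om}\ls r^{-1}\|f_{\le1}\|_{L^2(\R^3)}.
\end{equation}
On the sphere we have $W^{1,3}\subset L^\infty$ and $H^1\subset L^6$. Together with the usual embedding on $A_1$, this yields
\begin{gather}
\jr^{1/2}|f|+\jr|\pa f|\ls\|f_{\le2}\|_X,\label{sob}\\
\|(fg)_{\le2}\|_{L^2_\om}\ls\|f_{\le1}\|_{L^3_\om}\|g_{\le2}\|_{L^2_\om}+\|g_{\le1}\|_{L^3_\om}\|f_{\le2}\|_{L^2_\om}.\label{prod}
\end{gather}

We shall use three multipliers, and we record once how $P-\Box$ affects them. Write
\[
P-\Box=\pa_\alpha k^{\alpha\beta}\pa_\beta+B^\alpha\pa_\alpha+V,
\]
where $k$ is $h$ plus the spatial tensor $g^\om(r^2\delta^{ij}-x^ix^j)$. Then $|k|+|\pa k|\ls\jr^{-\sigma}$. Under the extra condition in Theorem \ref{main}(ii), we have $|\pa k|\ls\jr^{-1-\sigma}$. For $\cM=W^\alpha\pa_\alpha+W'$, put $m_0=|W|+r|W'|$ and $m_1=|\pa W|+|W'|+r|\pa W'|$. The product rule gives, for $r\ge1$,
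\begin{equation}\label{pert}
\begin{split}
(P-\Box)f\,\cM f={}&\pa_\alpha\bigl(k^{\alpha\beta}\pa_\beta f\,\cM f-\tfrac12W^\alpha k^{\beta\gamma}\pa_\beta f\pa_\gamma f\bigr)\\
&+O\bigl((|k|m_1+|\pa k|m_0+r^{-1-\sigma}m_0)|Df|^2\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{ghost}
Let $\alpha\ge0$ be a function on $\R$ with $\|\alpha\|_{L^6\cap L^\infty}\le1$. For $R\ge2$,
\[
\iint_{A_R}\alpha(u)\bigl(|Lf|^2+|\ang f|^2\bigr)+\alpha(v)\bigl(|\Lb f|^2+|\ang f|^2+r^{-2}f^2\bigr)\ls R^{1-2\delta}\|f\|_Y^2.
\]
\end{lemma}
\begin{proof}
Let $\mu(s)=\int_s^\infty\alpha^6$. Let $\chi_R(r)$ be a cutoff that equals $1$ on $A_R$ and is supported in $R/2\le r\le4R$. Multiply $Pf$ by $-\chi_R\,\mu(t\mp r)\pa_tf$ and integrate.

The operator $\Box$ contributes the bulk term
\[
\tfrac12\chi_R\,\alpha^6(t\mp r)\bigl(|(\pa_t\pm\pa_r)f|^2+|\ang f|^2\bigr).
\]
The boundary terms, the terms with $\chi_R'$ and the term with $Pf$ are $O(\|f\|_Y^2)$. In \eqref{pert} we have $m_0,m_1\ls1$, so the remaining errors are $O(R^{1-\sigma}\|f\|_X^2)$. Also, by \eqref{trace},
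\[
\iint_{A_R}\alpha^6(v)r^{-2}f^2=\int_R^{2R}\!\!\int_0^T\alpha^6(t+r)\|f\|^2_{L^2_\om}\,dt\,dr\ls\|f\|_X^2.
\]
This proves the estimate with $\alpha^6$ in place of $\alpha$ and $R^{1-\sigma}$ on the right. With $1$ in place of $\alpha$, it holds with $R$ on the right. H\"older's inequality gives the factor $R^{1-\sigma/6}$.
\end{proof}

\begin{lemma}\label{profile}
For $R\ge2$ there are functions $\alpha_R,\beta_R$ on $\R$, with $L^6\cap L^\infty$ norms $\ls\|f_{\le2}\|_Y$, such that on $[0,T]\times A_R$
\[
r\|Lf_{\le1}\|_{L^3_\om}\le\alpha_R(v),\qquad r\|\Lb f_{\le1}\|_{L^3_\om}\le\beta_R(u).
\]
\end{lemma}
\begin{proof}
Let $g=f_J$ with $|J|\le1$. Then
\[
\Lb(rLg)=-r\Box g-\Lb g+r^{-1}\Delta_\om g,\qquad L(r\Lb g)=-r\Box g+Lg+r^{-1}\Delta_\om g.
\]
Both are $O(G)$ with $G=r|\Box g|+|\pa f_{\le2}|$. By \eqref{comm}, the $L^2$ norm of $G$ on $[0,T]\times\{R/2\le r\le4R\}$ is $\ls R^{1/2}\|f_{\le2}\|_Y$.

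Integrate $\Lb(\chi_RrLg)$ backwards along $t+r=v$, until $t=0$ or $r=4R$. On $A_R$ this gives
\[
r\|Lg\|_{L^2_\om}\ls v\|\pa g(0,v\,\cdot)\|_{L^2_\om}+R^{1/2}\Bigl(\int_{\text{ray}}\|G\|_{L^2_\om}^2\,dr\Bigr)^{1/2},
\]
where the integral is over the part of the ray in $R\le r\le4R$. The right side is a function of $v\ge R$ with $L^2$ norm $\ls\|f_{\le2}\|_Y$.

By \eqref{trace}, $r\|Lg\|_{L^4_\om}\ls\|f_{\le2}\|_X$. The inequality $\|\cdot\|_{L^3}\le\|\cdot\|_{L^2}^{1/3}\|\cdot\|_{L^4}^{2/3}$ now produces $\alpha_R$. For $\beta_R$, integrate backwards along outgoing rays, until $t=0$ or $r=R/2$.
\end{proof}

\begin{proposition}\label{bilinear}
Let $E_1,E_2\in\{L,\Lb,\ang\}$, not both $L$ and not both $\Lb$. For $R\ge2$,
\[
R\int_0^T\!\!\int_R^{2R}\|E_1f_{\le1}\|_{L^3_\om}^2\|E_2g\|_{L^2_\om}^2\,r^2dr\,dt\ls R^{-2\delta}\|f_{\le2}\|_Y^2\|g\|_Y^2.
\]
\end{proposition}
\begin{proof}
If $E_1=L$, the left side is $\ls R^{-1}\iint_{A_R}\alpha_R^2(v)|E_2g|^2$, and Lemma \ref{ghost} applies. The case $E_1=\Lb$ is the same with $\beta_R(u)$.

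If $E_1=\ang$, then \eqref{trace} bounds $r\ang f_{\le1}$ by $r^{-1/2}\|f_{\le2}\|_X$ in $L^2_\om$, and by $\|f_{\le2}\|_X$ in $L^4_\om$. In $L^3_\om$ it therefore gains $r^{-1/6}$, and the $LE$ norm of $\pa g$ suffices.
\end{proof}

\section{The equation along incoming rays}
Let $\p$ be a smooth solution of \eqref{problem} on $[0,T]$ with $N=\|\p_{\le2}\|_X<\infty$. By \eqref{trace}, \eqref{prod}, the algebra property of $H^2(A_1)$, and \eqref{comm},
\begin{equation}\label{trivial}
\sup_RR^{1/2}\|Q_{\le2}\|_R\ls N^2,\qquad\|\p_{\le2}\|_Y\ls N+N^2.
\end{equation}
Rotations commute with $L$ and $\Lb$, and preserve the span of the $\ang_i$. Commutators of translations with these fields are $O(r^{-1})\pa$, and so gain a factor $R^{-1}$ over \eqref{trivial}. Hence \eqref{prod} and Proposition \ref{bilinear} give
\begin{equation}\label{Qprime}
R^{1/2}\|Q'_{\le2}\|_R\ls R^{-\delta}N^2\qquad(R\ge2,\ N\le1).
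\end{equation}

It remains to study $q(L\p)^2$. Let $w=L(r\p)$. Fix $(v,\om)$ and put $y(\rho)=w(v-\rho,\rho\om)$ for $\max(2,v-T)\le\rho\le v$. Along this ray we abbreviate $q=q(v-s,s\om)$, $w_0=w_0(v\om)$ and $a(\rho)=a(v,\om,\rho)$.

\begin{lemma}\label{transport}
We have $|y|\ls N$ and
\begin{equation}\label{inteq}
y(\rho)=w_0-\int_\rho^vq\,y^2\,\frac{ds}s+e(\rho),\qquad|e(\rho)|\ls(N+N^3)\rho^{-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{sob}. Next,
\[
\Lb w+\frac{qw^2}r=r^{-1}\Delta_\om\p+r(P-\Box)\p-rQ'+\frac qr\bigl(w^2-(w-\p)^2\bigr).
\]
For fixed $v$, let $I(\om)$ be the integral of this expression along a ray segment contained in $A_R$.

By \eqref{comm}, \eqref{trace} and \eqref{sob}, the right side is $O((N+N^2)r^{-1-\sigma})$ in $L^2_\om$, apart from the multiple of $rL\p\,\Lb\p$ in $rQ'$. By Lemma \ref{profile}, the integral of that term is, in $L^2_\om$,
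\[
\ls NR^{-1}\int_R^{2R}\beta_R(v-2s)\,ds\ls(N^2+N^3)R^{-1/6}.
\]
Thus $\|I\|_{L^2_\om}\ls(N+N^3)R^{-\sigma}$.

On the other hand, $I$ is a difference of two values of $w$ plus $\int qw^2\,ds/s$. By \eqref{trace}, $w$ is $O(N)$ in the algebra $W^{1,4}(\mathbb S^2)$, so $\|I\|_{W^{1,4}}\ls N+N^2$. The Gagliardo--Nirenberg inequality gives
\[
\|I\|_{L^\infty}\ls\|I\|_{L^2}^{1/3}\|I\|_{W^{1,4}}^{2/3}\ls(N+N^3)R^{-\sigma/3}.
\]
Now sum over the dyadic segments between $\rho$ and $v$.
\end{proof}

\subsection{Below the threshold}
Here the constants may depend on $\theta$. For integers $n\ge2$ let $\Sigma_n=\{n\le r<n+1\}$ and
\[
\gamma_n(t)=\sup\{|w_0(x)|:\ t+n\le|x|\le t+n+1\}.
\]

\begin{lemma}\label{below}
Suppose that $\cR\le\theta<1$ and that $N$ is small in terms of $\theta$. Then for $r\ge2$,
\begin{equation}\label{Lpt}
r|L\p(t,r\om)|\ls|w_0(v\om)|+Nr^{-\delta}.
\end{equation}
Moreover, at each time $t$ and for $\Sigma_n\subset A_R$,
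\begin{equation}\label{shell}
\|(q(L\p)^2)_{\le2}\|_{L^2(\Sigma_n)}\ls q_R\frac{\gamma_n(t)}n\|L\p_{\le2}\|_{L^2(\Sigma_n)}+Nn^{-1-\delta}\|D\p_{\le2}\|_{L^2(\Sigma_n)}.
\end{equation}
\end{lemma}
\begin{proof}
The function $y_*=w_0/(1+w_0a)$ solves \eqref{inteq} with $e=0$, and $|y_*|\le|w_0|/(1-\theta)\ls N$. Therefore
\[
|y-y_*|(\rho)\ls N\rho^{-\delta}+N\int_\rho^v|y-y_*|\,\frac{ds}s.
\]
Multiplying by $\rho^\delta$, taking the supremum and absorbing, we get $|y-y_*|\ls N\rho^{-\delta}$. Since $rL\p=w-\p$, this and \eqref{sob} give \eqref{Lpt}.

Let $z=L\p$. Then $|(z^2)_{\le2}|\ls|z||z_{\le2}|+|z_{\le1}|^2$ and $|z_{\le1}|\ls|z|+|\pa_rz|+|\Omega z|+|\Lb z|$. The Gagliardo--Nirenberg inequality on $[n,n+1]\times\mathbb S^2$ gives
\[
\|(z^2)_{\le2}\|_{L^2(\Sigma_n)}\ls\|z\|_{L^\infty(\Sigma_n)}\|z_{\le2}\|_{L^2(\Sigma_n)}+\|\Lb z\|^2_{L^4(\Sigma_n)}.
\]
The equation gives $|\Lb z|\ls r^{-1}|D\p_{\le1}|$, so the last term is $\ls Nn^{-2}\|D\p_{\le2}\|_{L^2(\Sigma_n)}$. To finish, use \eqref{Lpt} and $|z_{\le2}|\ls|L\p_{\le2}|+r^{-1}|\pa\p_{\le2}|$.
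\end{proof}

\subsection{Above the threshold}
\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose that the solution is global and that $N=\|\p_{\le2}\|_{X[0,\infty)}$ is finite. Choose a ray and $\rho_0\ge2$ with $-w_0a(\rho_0)>(1+\theta)/2$. Since $a(v)=0$, there is $\rho_*\in(\rho_0,v)$ with $w_0a(\rho_*)=-1$. As $|w_0|\ls\eps$ and $|q|\ls1$,
\[
\theta-1\ls\eps\log(\rho_*/\rho_0),\qquad\text{so}\qquad\rho_*\ge e^{c(\theta-1)/\eps}.
\]
Let $\zeta_*=w_0^{-1}+a$. It vanishes at $\rho_*$, so $|\zeta_*(\rho)|\ls\log(\rho/\rho_*)$ for $\rho\ge\rho_*$. Let $\zeta=1/(y-e)$. Then $\zeta(v)=\zeta_*(v)$, and \eqref{inteq} gives
\[
(\zeta-\zeta_*)'=-\frac q\rho\bigl(2e\zeta+e^2\zeta^2\bigr),\qquad|e|\le\eta(\rho/\rho_*)^{-\delta},\qquad\eta=C(N+N^3)\rho_*^{-\delta}.
\]
Suppose that $\eta$ is below a small constant. Decrease $\rho$ from $v$. As long as $|\zeta-\zeta_*|\le1$, integrating the equation gives the better bound $|\zeta-\zeta_*|\ls\eta$. By continuity this bound holds down to $\rho_*$. Hence
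\[
\eta^{-1}\ls|y(\rho_*)-e(\rho_*)|\ls N+1.
\]
So $\eta(N+1)\gtrsim1$, whether or not $\eta$ is small. Thus $(1+N)^4\gtrsim\rho_*^\delta$, which proves the claim for small $\eps$.
\end{proof}

\section{The proof of global existence}
It suffices to prove \eqref{bound} for data in $C_c^\infty$. Indeed, multiply general data by $1-\chi(r/n)$ and then convolve with a sufficiently narrow radial mollifier. The cutoff multiplies $w_0$ by a factor in $[0,1]$ and adds a term $O(\eps n^{-1/2})$ supported in $n\le r\le2n$. So the new data have norm $\ls\eps$, and $\cD$, $\cR$ and $M$ increase by at most $o(1)$ as $n\to\infty$. The approximate solutions are bounded in $H^3_{\rm loc}$, and a subsequence converges in $H^2_{\rm loc}$ to a solution satisfying \eqref{bound}. Uniqueness among solutions with bounded gradient follows from the energy estimate.

For data in $C_c^\infty$, the solution is smooth and continues as long as $\pa\p$ is bounded. By \eqref{sob} and continuity in $T$, it is enough to show that
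\begin{equation}\label{goal}
N=\|\p_{\le2}\|_{X[0,T]}\ \text{sufficiently small}\quad\Longrightarrow\quad N\ls\eps.
\end{equation}

\subsection{Proof of part (i)}
We may assume $\cR\le\cD\le1/2$. Use \eqref{trivial} on $A_1$, and \eqref{Qprime} and \eqref{shell} on the other annuli. This gives $\|Q_{\le2}\|_{LE^*}\ls N^2+\cD N$. By $(\mathrm{LED}_2)$, $N\ls\eps+N^2+\cD N$, and \eqref{goal} follows.

\subsection{An estimate for incoming waves}
We now assume the hypotheses of (ii), with $M\ge1$. Put
\[
\gamma(v)=\sup\{|w_0(x)|:\ |x|\ge2,\ ||x|-v|\le1\},\qquad b=r^{-1}\gamma(v)\mathbf 1_{\{r\ge2\}},\qquad\tilde Lf=Lf+r^{-1}f.
\]
Sobolev embedding on the shells $\Sigma_n$ gives $\|\gamma\|_{L^2\cap L^\infty}\ls\eps$. Also $\gamma(v)\ls M/\log v$ for $v\ge2$. Summing Lemma \ref{ghost} over $R$ gives
\begin{equation}\label{good}
\iint b\bigl(|\Lb f|^2+|\ang f|^2+r^{-2}f^2\bigr)\ls\eps\|f\|_Y^2.
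\end{equation}
For the remaining derivative we take parameters $K,R_1\ge1$ and use the weight
\[
\mu=\chi(r)\,\frac r{r+R_1}\,\exp\Bigl(\frac{K\log r}{K+\log v}\Bigr)\le e^K\frac r{r+R_1}.
\]

\begin{lemma}\label{incoming}
Let $\eps\le1/K$, and let $f$ be smooth with compact spatial support. Then
\[
\frac KM\iint\mu b\,|\tilde Lf|^2\ls e^K\bigl(\|Df(0)\|_{L^2}^2+R_1^{-\sigma}\|f\|_X^2\bigr)+\iint\mu|Pf||\tilde Lf|,
\]
with a constant independent of $K$, $R_1$ and $M$.
\end{lemma}
\begin{proof}
We have $r\Box f=-\Lb L(rf)+r^{-2}\Delta_\om(rf)$ and $r\tilde Lf=L(rf)$. Integration by parts gives
\[
\Bigl[\int\mu\bigl(|\tilde Lf|^2+|\ang f|^2\bigr)dx\Bigr]_0^T+\iint(-\Lb\mu)|\tilde Lf|^2+\Bigl(\frac{2\mu}r-L\mu\Bigr)|\ang f|^2=-2\iint\mu\,\Box f\,\tilde Lf.
\]
Since $\Lb v=0$ and $\gamma(v)\ls\min(1/K,M/\log v)\ls M/(K+\log v)$,
\[
-\Lb\mu\ge\frac{K\mu}{r(K+\log v)}\gtrsim\frac KM\,\mu b.
\]
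For $r\ge2$, the factor $r/(r+R_1)$ and the exponential each contribute at most $1/r$ to $L\log\mu$. So $L\mu\le2\mu/r$ there. For $r\le2$, the negative part of $2\mu/r-L\mu$ is $O(e^K/R_1)$.

It remains to replace $\Box$ by $P$. In \eqref{pert} we have $m_0+rm_1\ls e^Kr/(r+R_1)$ and $|k|+r|\pa k|\ls r^{-\sigma}$. The boundary and bulk errors are therefore bounded by
\[
e^K\sum_R\frac{R^{1-\sigma}}{R+R_1}\,\|f\|_X^2\ls e^KR_1^{-\sigma}\|f\|_X^2.\qedhere
\]
\end{proof}

\subsection{Proof of part (ii)}
Let $P_\infty$ be obtained from $P$ by multiplying $h$, $g^\om$, $B$ and $V$ by $\chi(r/R_0)$. It satisfies our assumptions on the coefficients uniformly in $R_0$. So \eqref{good} and Lemma \ref{incoming} hold for $P_\infty$, with $Y$ defined by $P_\infty$.

The standard proof of local energy decay for $\Box$ uses the multipliers $\pa_t$ and $\frac r{r+R}\pa_r+\frac1{r+R}$ with $R\ge1$; see \cite{MS,FM}. It bounds $\|f\|_X^2$ by $\|\pa f(0)\|_{L^2}^2$ and the absolute values of the integrals of $\Box f\,\cM f$ over time slabs. These multipliers have $m_0+rm_1\ls1$. By \eqref{pert}, replacing $\Box$ by $P_\infty$ costs $O(R_0^{-\sigma}\|f\|_X^2)$. The commutators of $P_\infty$ with $\Gamma^J$ cost the same, by \eqref{comm}. For a fixed large $R_0\ge2$ we obtain
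\begin{equation}\label{far}
\|f_{\le2}\|_X^2\ls\|\pa f_{\le2}(0)\|_{L^2}^2+\iint|(P_\infty f)_{\le2}||Df_{\le2}|.
\end{equation}

Let $F=\chi(r/4R_0)\,q(L\p)^2$. By \eqref{trivial} and \eqref{Qprime},
\begin{equation}\label{rest}
\|(Q-F)_{\le2}\|_{LE^*}\ls N^2.
\end{equation}
On $\Sigma_n$ we have $\gamma_n(t)/n\ls b$. Also $|\pa_r\mu|\ls\mu/r$ for $r\ge2$, uniformly in $K$ and $R_1$. Hence \eqref{shell} and the Cauchy--Schwarz inequality give, for any $g$,
\begin{equation}\label{pair}
\iint\mu|F_{\le2}||g|\ls_\theta\Bigl(\iint\mu b|L\p_{\le2}|^2\Bigr)^{1/2}\Bigl(\iint\mu b\,g^2\Bigr)^{1/2}+N^2\|\mu g\|_{LE}.
\end{equation}
The same holds with $1$ in place of $\mu$.

\smallskip\noindent\emph{Step 1: the incoming part of $\p$.}
Let $H=\iint\mu b|\tilde L\p_{\le2}|^2$. Apply Lemma \ref{incoming} to $\p_J$ for $|J|\le2$, and write
\[
P\p_J=F_J+(Q-F)_J+[P,\Gamma^J]\p.
\]
By \eqref{comm}, the last term contributes $O(e^KR_1^{-\sigma}N^2)$. By \eqref{rest}, the middle term contributes $O(e^KN^3)$. By \eqref{good}, $\iint\mu b|L\p_{\le2}|^2\ls H+e^K\eps N^2$. Using \eqref{pair} for the first term, we get
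\[
\frac KM\,H\le C_\theta H+C_\theta e^K\bigl(\eps^2+(R_1^{-\sigma}+\eps+N)N^2\bigr).
\]
We fix $K=2C_\theta M$, with $C_\theta\ge1$. From now on the constants may depend on $\theta$ and $M$, but not on $R_1$.

For $r\ge\max(2,R_1)$ we have $\mu\ge1/2$. For smaller $r$ we use $b\ls\eps/r$. It follows that
\begin{equation}\label{H0}
H_0:=\iint b|L\p_{\le2}|^2\ls\eps^2+\bigl(R_1^{-\sigma}+\eps\log(2R_1)+N\bigr)N^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the auxiliary problem.}
Let $\psi$ solve $P_\infty\psi=F$ with zero data, and put
\[
N_1=\|\psi_{\le2}\|_X,\qquad\Pi=\iint|F_{\le2}||D\psi_{\le2}|,\qquad H_1=\iint b|D\psi_{\le2}|^2.
\]
The equation gives $\|\pa\psi_{\le2}(0)\|_{L^2}\ls N^2$ and $\|\psi_{\le2}\|_Y\ls N_1+N^2$. By \eqref{far},
\[
N_1^2\ls N^4+\Pi.
\]
Apply \eqref{good} to $\psi_J$, and also Lemma \ref{incoming} with both of its parameters equal to $1$. This gives
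\[
H_1\ls N_1^2+N^4+\Pi\ls N^4+\Pi.
\]
Finally, \eqref{pair} gives $\Pi\ls H_0^{1/2}H_1^{1/2}+N^2N_1$. These three inequalities imply $\Pi\ls H_0+N^4$, and hence
\begin{equation}\label{N1}
N_1^2\ls H_0+N^4.
\end{equation}

\smallskip\noindent\emph{Step 3: the remainder.}
Let $\tilde\chi=\chi(r/2R_0)$. Then $P=P_\infty$ on the support of $\tilde\chi$, and $\tilde\chi F=F$. Therefore
\[
P(\p-\tilde\chi\psi)=Q-F-[P,\tilde\chi]\psi.
\]
The commutator is a first order operator supported in a fixed annulus. So $(\mathrm{LED}_2)$ and \eqref{rest} give $N\ls\eps+N^2+N_1$. With \eqref{H0} and \eqref{N1},
\[
N^2\ls\eps^2+\bigl(R_1^{-\sigma}+\eps\log(2R_1)+N\bigr)N^2.
\]
We choose $R_1$ large, and then take $\eps$ and $N$ small. This proves \eqref{goal}. \qed

\section{The iteration for pointwise decay}
We now prove Theorem \ref{main}(iv). To avoid counting derivatives, we assume \eqref{wdata} for all $J$. The argument has finitely many steps, and each loses finitely many derivatives, so a finite $n$ suffices for each $m$. We write $f\prec F$ for $f\in S^Z(F)$.

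By \eqref{wdata} and the equation, $|DZ^J\p(0,x)|\ls\jr^{-2-p}$. The usual energy estimates show that each $Z^J\p$ has finite energy on bounded time intervals. Since $[\Box,S]=2\Box$,
\begin{equation}\label{Scomm}
PS^i=(S+2)^iP+\sum_{j<i}P_{ij}S^j,
\end{equation}
where the $P_{ij}$ are operators of the same type as $P-\Box$. By induction on $i$, the estimates $(\mathrm{LED}_m)$ then bound any $\|Z^Jf\|_X$ by the initial energies of finitely many $Z^If$ and the $LE^*$ norms of finitely many $Z^IPf$.

We also use the following Sobolev inequality; compare \cite[Section 3]{LT}:
\begin{equation}\label{sobT}
|f(t,x)|\ls t^{-1/2}\sum_{|J|\le3}\|DZ^Jf\|_{LE[t/2,2t]},\qquad t\ge8,\ r\le t/2.
\end{equation}
It follows by averaging along the flow of $S$ and then applying Sobolev embedding in $(\log r,\om)$, or in $x$ when $r\ls1$.

\subsection{Higher order energy bounds}
\begin{lemma}\label{high}
For every $J$ there is $C$ such that $\|Z^J\p\|_{X[0,T]}\ls\log^C(2+T)$. Consequently, for every $\eta>0$,
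\[
\p\prec\jv^{-1/3},\qquad\pa\p\prec\jr^{-1}\jv^\eta.
\]
\end{lemma}
\begin{proof}
By \eqref{Lpt} and \eqref{wdata}, $|L\p|\ls r^{-1-\delta}$. With Proposition \ref{bilinear}, this gives
\[
R^{1/2}\|Q(\p,g)\|_R\ls R^{-\delta}\|g\|_Y
\]
for any $g$. By \eqref{bound}, the function $\pa\p_{\le1}$ and its time derivative are square integrable in time on bounded sets. So $\pa\p(t)\to0$ in $H^1_{\rm loc}$ as $t\to\infty$. By interpolation with the $H^2_{\rm loc}$ bound, $\pa\p(t)\to0$ locally uniformly. Hence for each $\eta>0$ there is $T_\eta$ such that
\begin{equation}\label{lin}
\|Q(\p,g)\|_{LE^*}\le\eta\|g\|_Y+C_\eta\|g\|_{X[0,T_\eta]}.
\end{equation}

We bound $N_{i,m}=\|(S^i\p)_{\le m}\|_{X[0,T]}$ by induction on $(i,m)$ in lexicographic order. The cases $i=0$, $m\le2$ are known. For $|J|\le m$,
\[
(PS^i\p)_J=2Q(\p,(S^i\p)_J)+G_J.
\]
Here $G_J$ consists of the terms $(P_{ij}S^j\p)_J$, which the induction controls, and bounded multiples of products
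\[
\pa(S^{i_1}\p)_{J_1}\,\pa(S^{i_2}\p)_{J_2},\qquad i_1+i_2\le i,\quad|J_1|+|J_2|\le m.
\]
In these products both pairs $(i_l,|J_l|)$ precede $(i,m)$.

If $i\ge1$, one factor has $i_l<i$, and we bound it pointwise by \eqref{sob}. If $i=0$, then $m\ge3$, and we may assume $|J_1|\le m-2$ and $|J_2|\le m-1$. We bound the first factor in $L^4_\om$ by \eqref{trace}. For the second we use $\|\cdot\|_{L^4_\om}\ls\|\cdot\|_{L^2_\om}^{1/2}\|\cdot\|_{H^1_\om}^{1/2}$. On $A_1$ we use $L^6\times L^3$ instead. In each case, for $T\ge1$,
\[
R^{1/2}\|\text{product}\|_R\ls\min(1,T/R)^{1/2}\log^C(2+T)\,(1+N_{i,m}^{1/2}).
\]
Summing over $R$ costs one more logarithm.

By \eqref{sob} and \eqref{comm}, $\|(S^i\p)_{\le m}\|_Y\ls N_{i,m}+\sum_J\|G_J\|_{LE^*}$. So $(\mathrm{LED}_m)$ and \eqref{lin}, with $\eta$ small, close the induction. The pointwise bounds follow from \eqref{sob} and \eqref{sobT}.
\end{proof}

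\subsection{Derivative bounds}
Let $\nu=\jr\ju/\jv$, which is comparable to $\min(\jr,\ju)$. A \emph{weight} is a product of powers of $\jr$, $\ju$ and $\jv$. From $vL=2S-u\Lb$ and \eqref{frame} we see that
\begin{equation}\label{Qpt}
\pa\p\prec G,\quad\p\prec F',\quad\nu\pa\p\prec F'\qquad\Longrightarrow\qquad Q\prec\jr^{-1}GF'.
\end{equation}

\begin{lemma}\label{der}
If $F$ is a weight and $\p\prec F$, then $\pa\p\prec F/\nu$.
\end{lemma}
\begin{proof}
We first claim that for any function $f$ and weights $F,H$,
\begin{equation}\label{landau}
f\prec F,\quad\Box f\prec H\qquad\Longrightarrow\qquad\nu\pa f\prec F+(F\jr\nu H)^{1/2}.
\end{equation}
By commutation, it suffices to bound $\pa f$ itself. The bound is trivial where $\nu\ls1$, and for $\ang f$. Elsewhere let $\Lambda=r\pa_t+t\pa_r$. Then
\[
\Lambda^2(rf)=S^2(rf)+uv\,(r\Box f-r^{-1}\Delta_\om f)=O\bigl(v^2F/r+|u|vrH\bigr).
\]
Along the forward flow of $\Lambda$ for time $r/v$, all weights change by bounded factors. The interpolation inequality between a function and its second derivative on this interval gives
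\[
|\Lambda(rf)|\ls vF+r(|u|vFH)^{1/2}.
\]
Since $uv\pa_t=tS-r\Lambda$ and $uv\pa_r=t\Lambda-rS$, we obtain \eqref{landau}.

Suppose now that $\nu\pa\p\prec\Theta F$ for a weight $\Theta\gtrsim1$, and that $\jr\nu Q\prec\lambda\Theta F$ with $\lambda\gtrsim\jr^{-\sigma}$. Then $\jr\nu\Box\p\prec\lambda\Theta F$. By \eqref{landau}, we may replace $\Theta$ by $1+(\lambda\Theta)^{1/2}$. We can always start with $\Theta=\nu$, because $\pa\in Z$.

First take $F=\jv^{-1/3}$ and $\lambda=\jv^\eta$, which Lemma \ref{high} allows. For small $\eta$, finitely many repetitions give $\nu\pa\p\prec\jv^{-1/4}$. For a general $F$, \eqref{Qpt} with $F'=\jv^{-1/4}$ then allows $\lambda=\nu^{-\sigma}$. Each repetition replaces $\nu^\kappa$ by $\nu^{\max(0,(\kappa-\sigma)/2)}$, so we reach $\Theta=1$ in finitely many steps.
\end{proof}

\subsection{The iteration}
Let $F_c=\jv^{-1-c}$ for $-1<c<0$, and $F_c=\jv^{-1}\ju^{-c}$ for $c>0$. Then
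\begin{equation}\label{Fc}
\frac1r\int_{|u|}^v\langle v'\rangle^{-1-c}\,dv'\ls F_c.
\end{equation}
Lemma \ref{high} gives $\p\prec F_{-2/3}$. Part (iv) follows from finitely many applications of the next proposition, and then Lemma \ref{der}.

\begin{proposition}
Let $-2/3\le c<c'\le\min(c+\delta,p)$ with $c,c'\ne0$. If $\p\prec F_c$, then $\p\prec F_{c'}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the fundamental solution.} We show that
\begin{equation}\label{half}
\p\prec\tilde F:=(\jv/\jr)^\delta F_{c'}.
\end{equation}
By Kirchhoff's formula and \eqref{Fc}, the free wave with the data of $Z^J\p$ is $O(F_p)$. The function $\Box Z^J\p$ is a combination of terms $Z^IQ$ and $Z^I(P-\Box)\p$. By Lemma \ref{der} and \eqref{Qpt},
\[
Q\prec\frac{F_c^2}{\jr\nu},\qquad(P-\Box)\p\prec\frac{F_c}{\jr^{1+\sigma}\nu}.
\]
If $\Psi$ has zero data and $|\Box\Psi|\le H(s,\rho)$ at time $s$ and radius $\rho$, positivity of the fundamental solution \cite{J1} gives
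\begin{equation}\label{john}
|\Psi(t,x)|\ls\frac1r\int_{|u|}^v\mathcal I(v')\,dv',\qquad\mathcal I(v')=\int_{-v'}^u\rho H\,du',
\end{equation}
where $u'=s-\rho$ and $v'=s+\rho$.

Consider $Q$. If $c<0$, then $\mathcal I\ls\langle v'\rangle^{-2-2c}\log(2+v')$. If $c>0$, then $\mathcal I\ls\langle v'\rangle^{-2}$. In both cases $\mathcal I\ls\langle v'\rangle^{-1-c'}$, and \eqref{Fc} applies.

Consider $(P-\Box)\p$ in the region $\rho\le v'/4$. This region contributes only when $0\le u\le v'\le2u$, and in it $\rho\ge(v'-u)/2$. So $\mathcal I\ls\ju^{-1-c}\langle v'-u\rangle^{-\sigma}$. The contribution is $O(\jr^{-\sigma}\jv^{-1-c})$ if $r\le\ju$, and $O(\jv^{-1}\ju^{-c-\sigma})$ otherwise. Both are $O(\tilde F)$.

Next consider the region $\rho\ge v'/4$, where $\nu$ is comparable to $\langle u'\rangle$. If $c<0$, then $\mathcal I\ls\langle v'\rangle^{-1-c-\sigma}\log(2+v')$, which suffices. If $c>0$, then
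\[
\rho H\ls\langle v'\rangle^{-1-\sigma}\langle u'\rangle^{-1-c}.
\]
This gives $O(\jv^{-1}\ju^{-c-\sigma})$ when $|u|\le10$. For any $u$, it gives the same bound for the part $|u'|\ge|u|/8$. What remains is $0<c<1$, $u\ge10$ and $|u'|\le u/8$.

Here we use the divergence structure, as in \cite{LT}. Fix the point $(t,x)$. Let $\zeta$ be a cutoff in $(u'/u,v'/u)$ that equals $1$ for $|u'|\le u/8$, $v'\ge u$, and is supported in $|u'|\le u/4$, $v'\ge u/2$. We have
\[
(P-\Box)\p=\pa_\alpha\bigl(h^{\alpha\beta}\pa_\beta\p+B^\alpha\p\bigr)+g^\om\Delta_\om\p+(V-\pa_\alpha B^\alpha)\p.
\]
Let $\tilde Z$ range over $S$, the rotations and the Lorentz boosts. On the support of $\zeta$, the boosts are bounded combinations of $S$, $\Omega$ and $u'\Lb$. Lemma \ref{der} and the hypothesis on $\pa B$ therefore give $\zeta Z^I(P-\Box)\p=\pa_\alpha E^\alpha+E'$, with
\[
|E^\alpha|+|\tilde ZE^\alpha|+u|E'|\ls\rho^{-2-\sigma}\langle u'\rangle^{-c}\,\mathbf 1_{\operatorname{supp}\zeta}.
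\]
For this majorant $\mathcal I\ls\langle v'\rangle^{-1-\sigma}u^{1-c}$, so \eqref{john} yields $\jv^{-1}u^{1-c-\sigma}$. Hence $E'$ contributes $O(\jv^{-1}u^{-c-\sigma})$.

Let $\Psi^\alpha$ be the forward solution of $\Box\Psi^\alpha=E^\alpha$. It vanishes near $t=0$, and $\Box\tilde Z\Psi^\alpha$ obeys the same majorant. Since $u|\pa\Psi^\alpha|\ls\sum|\tilde Z\Psi^\alpha|$, the term $\pa_\alpha E^\alpha$ also contributes $O(\jv^{-1}u^{-c-\sigma})$. This proves \eqref{half}.

\smallskip\noindent\emph{Step 2: the interior region.} The bound \eqref{half} is the desired one unless $r\le t/2$ and $t$ is large. For large $T$, take a cutoff $\chi_T$ in $(t/T,r/T)$. Let it equal $1$ for $T/2\le t\le2T$, $r\le t/2$, and be supported in $T/4\le t\le4T$, $r\le3t/4$. By \eqref{half} and Lemma \ref{der},
\[
P(\chi_T\p)\prec T^{-1}\jr^{-1}\tilde F+\jr^{-2}\tilde F^2,
\]
uniformly in $T$. Hence
\[
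\|Z^IP(\chi_T\p)\|_{LE^*}\ls\sum_{R\ls T}T^{1/2}\Bigl((R/T)^{1-\delta}T^{-1-c'}+(T/R)^{2\delta}T^{-2-2c'}\Bigr)\ls T^{-1/2-c'}.
\]
Local energy decay gives $\|Z^J(\chi_T\p)\|_X\ls T^{-1/2-c'}$. By \eqref{sobT}, $|Z^J\p|\ls T^{-1-c'}$ for $t=T$ and $r\le T/2$.
\end{proof}

\section{Blow-up examples}
\begin{proof}[Proof of Theorem \ref{examples}]
Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\max\zeta=1$.

(a) Take $\p_1=\theta\,\zeta(r-\rho)/(r\log\rho)$ with $\rho$ large. Here $q=-1$ and $w_0=r\p_1$. As $\rho\to\infty$, both $\cR$ and $\sup|w_0|\log r$ tend to $\theta$, while the weighted norm is $O(\log^{\kappa-1}\rho)$.

Suppose that the solution is global. It is radial and vanishes for $t+r\le\rho$. In the strip $\rho\le t+r\le\rho+1$, $0\le t\le\rho-2$, we have
\[
\Lb w=(w-\p)^2/r\ge0.
\]
So $w\ge0$ in the strip, and its maximum $U(t)$ at time $t$ is nondecreasing and Lipschitz. A backward outgoing ray from a point of the strip meets $t=0$ or $t+r=\rho$ within time $1/2$, and $r\p$ vanishes there. Hence $|\p|\le U/(2r)$. Evaluating at a maximum point, we get for almost every $t$
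\[
U'\ge U^2\Bigl(\frac1{\rho+1-t}-\frac1{(\rho+1-t)^2}\Bigr).
\]
Integration over $[0,\rho-2]$ gives $\theta^{-1}\log\rho=1/U(0)\ge\log\rho-C$. This is false for large $\rho$.

(b), (c) Let
\[
Q=\chi(r)\chi(4\om_2)\Bigl((\pa_t\p+\pa_1\p)^2-\frac{2\om_1}{\om_2}\,\pa_t\p\,\pa_2\p-\frac{1+\om_1^2}{\om_2^2}(\pa_2\p)^2\Bigr).
\]
This form vanishes on both covectors $(1,\pm\om)$. So it is a generalized null form with $q=0$.

For $\rho\ge1$, let $\mathcal B$ be the ball of radius $\rho$ centered at $(0,10\rho,0)$. The cutoffs equal $1$ on $\mathcal B$. Suppose that $\p_1=-g(x_1)$ on $\mathcal B$, where $g\in C_c^\infty(0,\rho)$ has maximum $3/\rho$, attained at $s_0$. In the domain of dependence of $\mathcal B$, the solution is then the plane wave with
\[
(\pa_t+\pa_1)\p=-\frac{g(x_1+t)}{1-t\,g(x_1+t)}.
\]
It blows up at $t=\rho/3$, $x=(s_0-\rho/3,10\rho,0)$. This point lies inside the domain of dependence.

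For (b), take $\rho=1$ and $g(s)=3\zeta(-n^{-1}\log(1-s))$ on $(0,1)$. Then
\[
\|g(x_1)\|_{H^1(\mathcal B)}^2=\pi\int_0^1(g^2+g'^2)(1-s^2)\,ds\to0\qquad(n\to\infty).
\]
Extend $-g(x_1)$ from $\mathcal B$ by an extension operator that is bounded on every $H^k$, and cut off to a fixed compact set. The resulting smooth $\p_1$ satisfies $\|(\p_1)_{\le1}\|_{L^2}\to0$.

For (c), take $g(s)=3\rho^{-1}\zeta(s-\rho+1)$. On $\mathcal B\cap\{x_1\ge\rho-1\}$ we have $|(x_2-10\rho,x_3)|^2\le2\rho$. So we may set
\[
\p_1=-g(x_1)\Bigl(1-\chi\bigl(|(x_2-10\rho,x_3)|^2/2\rho\bigr)\Bigr).
\]
Then $\|\p_1\|_{H^k}\ls_k\rho^{-1/2}\to0$ as $\rho\to\infty$.
\end{proof}

\end{document}
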